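\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,a4,latexsym}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\sG}{{\mathfrak s}}
\newcommand{\Dim}{{\it Proof.\ }}
\newcommand{\cvd}{\hfill$\Box$}

\title{A short proof of the invariance of quantum symmetry defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baseilhac and Benedetti proved that the two factors of a quantum
hyperbolic state sum, the symmetrization factor and the reduced state
sum, are separately invariant once a non ambiguous structure is fixed.
We give a short proof of this theorem. We write the symmetrization
factor as a value of the Neumann--Zagier skew form. One elementary lemma
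about this form then gives the independence of the charge, the
invariance under non ambiguous transits and, when read modulo $N$, the
dependence of the reduced state sums on the fused weight alone.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of
Baseilhac and Benedetti's paper \cite{NA}, which splits the quantum
hyperbolic invariants (QHI) of \cite{GT,AGT} into a {\it symmetry
defect} and a {\it reduced} invariant. We state the results in Section
\ref{on-results}, and compare the proofs in Sections \ref{on-proofs} and
\ref{on-earlier}.

\subsection{On symmetry defects and reduced state sums}\label{on-results}
Throughout, $M$ is a compact connected oriented $3$-manifold whose
boundary is a non empty union of tori, $N=2m+1\geq 3$ is odd, and
$\zeta=\exp(2\pi i/N)$. We write $\equiv_n$ for equality up to
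multiplication by an $n$-th root of $1$.

A QH triangulation $\Tt=(T,\tilde b,w,f,c)$ of $M$ is an ideal
triangulation with a weak branching, shape parameters, a flattening and
a charge (see Section \ref{GEN}). It encodes a holonomy $\rho$, bulk
weights $h=(h_f,h_c)$ and boundary weights $k=(k_f,k_c)$. Its {\it fused
weight} is
$$\kappa=k_f-\pi i k_c\in H^1(\partial M;\C/\pi i N\Z).$$
Its state sum is the product
\begin{equation}\label{facto}
\Hh_N(\Tt)=\alpha_N(\Tt)\,\Hh_N^{red}(\Tt)
\end{equation}
of the {\it symmetrization factor} and the {\it reduced state sum}.

\begin{teo}\label{main}
Let $\Tt=(T,\tilde b,w,f,c)$ be a QH triangulation of $M$, with
pre-branching $\omega$.

(1) All weak branchings inducing $\omega$ give the same value of
$\alpha_N(\Tt)$. Replacing $c$ by a charge with the same weight $k_c$
multiplies this value by $\pm1$. Replacing $f$ by any flattening
multiplies it by an $N$-th root of $1$, in general non trivial.

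(2) If $\Tt'$ is obtained from $\Tt$ by a sequence of non ambiguous QH
transits, then $\alpha_N(\Tt')=\alpha_N(\Tt)$.

(3) Up to $4N$-th roots of $1$, $\Hh_N^{red}(\Tt)$ is the same for all
weak branchings inducing $\omega$, is preserved by non ambiguous QH
transits, and depends on $(f,c)$ only through $\kappa$. In particular it
depends neither on the bulk weights, nor on the flattening and charge
chosen to encode given weights.
\end{teo}

This is Theorem 1.6 of \cite{NA}, with a slightly sharper part (1):
there $h_c$ is also fixed, and the two ambiguities are $4$-th and
$4N$-th roots of $1$. The same argument gives Theorem 1.10 of \cite{NA},
again with a sign in place of a $4$-th root of $1$.

\begin{teo}\label{normalized}
Let $\Tt^0$ be obtained from $\Tt$ by replacing $c$ with a charge $c^0$.
For fixed $T$, and up to sign, the ratio $\alpha_N(\Tt)/\alpha_N(\Tt^0)$
depends only on $k_f$ and $k_c-k_{c^0}$.
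\end{teo}

Finally we recover the invariants of \cite[Corollary 1.8 (1)]{NA}. As in
\cite{AGT}, holonomies are {\it augmented} (see Section \ref{INV}).

\begin{cor}\label{invariants}
Let $\Tt$, $\Tt'$ be QH triangulations of $M$ with the same augmented
holonomy $\rho$, the same weight $k_c$ and the same non ambiguous
structure $\sG$. Then $\alpha_N(\Tt)\equiv_{4N}\alpha_N(\Tt')$. Hence
the QHI $\Hh_N(M,\rho,h,k)$ of a cusped manifold is the product of
invariants $\alpha_N(M,\rho,k_c;\sG)$ and
$\Hh_N^{red}(M,\rho,\kappa;\sG)$, defined up to $4N$-th roots of $1$.
\end{cor}

\subsection{On the proofs}\label{on-proofs}
Let $\gamma$ be the indicator function of the diagonal edges of
$\omega$. We start from the formula
$$\alpha_N(\Tt)=\exp\bigl(m\,\langle c-\gamma,\eta\rangle\bigr),$$
where $\langle\ ,\ \rangle$ is the Neumann--Zagier form and $\eta$ is a
labelling that does not involve the charge. Lemma \ref{potential} says
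that a labelling with trivial boundary class derives, up to a factor
$2$, from a function on the edges of $T$. Its proof writes this function
down. We apply the lemma three times.

\smallskip

$\bullet$ Applied to the difference of two charges, it gives the charge
invariance. In \cite[Proposition 8.5]{NA} this is done with cup products
of cochains on a subdivision of $\partial M$, together with the
description of all charges of given weights that comes from Neumann's
exact sequence \cite{N}. We need neither.

\smallskip

$\bullet$ Applied on the boundary of a $4$-simplex, it gives the
invariance under all non ambiguous $2\leftrightarrow3$ transits, signs
included. This replaces the reduction to special branched transits, the
expansion in coordinates and the separate sign argument of
\cite[Proposition 8.3]{NA}.

\smallskip

$\bullet$ Applied modulo $N$, it shows that two decorations with the
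same shapes and fused weight define the same tensor network, up to
phases and changes of basis on the faces. So we assume nothing about the
dependence of $\Hh_N$ on flattenings and charges, nor about the
realization of weights.

\smallskip

Parts (1) and (2) of Theorem \ref{main} are proved from the definitions.
Part (3) uses one earlier result, as it does in \cite{NA}: the local
invariance of the {\it unreduced} state sums, recalled as Theorem
\ref{local}. No result of \cite{NA} is used.

\subsection{On earlier work}\label{on-earlier}
The skew form, the operator $d$ and the adjunction formula of Section
\ref{BAL} are due to Neumann and Zagier \cite{NZ,N}. The first statement
of Lemma \ref{potential} is a weak form of a part of Neumann's
computation of the homology of his chain complex \cite{N}. What matters
here is that this weak form is enough and has a direct proof. That proof
is an additive version of Penner's relation between $h$-lengths and
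$\lambda$-lengths \cite{P}. The compatibility of the skew form with
$2\leftrightarrow3$ moves is well known (see for instance \cite{AK}),
and the fact that $\gamma$ transits like a charge appears, for taut
triangulations, in \cite[Section 4]{NA}. Proposition \ref{gauge} is a
finite dimensional analogue of the shape gauge invariance of Andersen
and Kashaev \cite{AK}, and its operators are those of the triangle
algebra used in \cite{GD}. Section \ref{INV} uses Ptolemy coordinates
\cite{P,Z}.

For mapping tori, the reduced invariants have since been studied through
quantum Teichm\"uller theory \cite{GD,I,GY}, and a recent account of the
splitting \eqref{facto} is in \cite{BBA}. We know of no proof of the
general theorem other than that of \cite{NA}.

\section{Generalities on QH triangulations}\label{GEN}

We recall the definitions of \cite{GT,AGT,NA} in the form we need. Let
$T$ be an ideal triangulation of $M$. A {\it labelling} $x$ with values
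in an abelian group $A$ gives an element of $A$ to each edge of each
abstract tetrahedron, opposite edges having the same label. Its {\it
total} $\Sigma x(e)$ at an edge $e$ of $T$ is the sum of the labels of
the abstract edges identified to $e$. We call $x$ {\it closed} if all
its totals vanish, and {\it balanced} if the three labels of each
tetrahedron add up to $0$.

\medskip

{\bf On branchings.} A {\it pre-branching} $\omega$ co-orients the faces
of $T$ so that each tetrahedron has two ingoing and two outgoing faces.
An abstract edge is {\it diagonal} if its two faces are both ingoing or
both outgoing. Each tetrahedron has one pair of opposite diagonal edges.
Let $\gamma$ be the labelling equal to $1$ on the diagonal edges and to
$0$ elsewhere. When we turn about an edge of $T$, the sense of rotation
given by the co-orientations changes exactly at the diagonal edges.
Hence {\it all the totals of $\gamma$ are even}. If they all equal $2$,
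$\omega$ is {\it taut}.

A {\it branching} $b$ of a tetrahedron is an ordering $v_0,\dots,v_3$ of
its vertices. We put $*_b=1$, and call the ordering {\it positive}, if
it gives the orientation of $M$; otherwise $*_b=-1$. We write
$x_0,x_1,x_2$ for the labels of $v_0v_1$, $v_1v_2$, $v_0v_2$. The
ordering orients the faces, and so co-orients them; the diagonal edges
are $v_0v_2$ and $v_1v_3$, so that $\gamma_0=\gamma_1=0$. A {\it weak
branching} $\tilde b$ is a choice of branchings of the tetrahedra whose
co-orientations form a pre-branching. On each tetrahedron $\omega$ is
induced by four branchings, two of which are positive.

\medskip

{\bf On decorations.} The shapes $w$ label the edges by elements of
$\C\setminus\{0,1\}$, with $w_{j+1}=(1-w_j)^{-1}$, so that
$w_0w_1w_2=-1$. The flattening $f$ and the charge $c$ are integer
labellings. With the principal logarithm, put
$$\ell=*_b(\log w+\pi i f)\in\C,\qquad \sigma=*_b\log w\in\C/2\pi i\Z .$$
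Note that $2\ell=2\sigma$ in $\C/2\pi i\Z$. The tuple
$\Tt=(T,\tilde b,w,f,c)$ is a {\it QH triangulation} if $\sigma$ is
closed, $\ell$ is closed and balanced, $c_0+c_1+c_2=1$ on each
tetrahedron, and $\Sigma c=2$ at each edge. A change of weak branching
keeps $\sigma$, $\ell$ and $c$ fixed as functions of the abstract edges.
The quantum shapes and the symmetrization factor are
$$\bw=\exp\Bigl(\frac{\log w+\pi i(N+1)(f-*_bc)}{N}\Bigr),\qquad
\alpha_N(\Tt)=\prod_{\Delta}\bigl(\bw_0^{-c_1}\bw_1^{c_0}\bigr)^m .$$
Eliminating $f$, we get
\begin{equation}\label{qshape}
\bw^{*_b}=\exp\Bigl(\frac{N+1}{N}(\ell-\pi i c)-\sigma\Bigr).
\end{equation}

\medskip

{\bf On weights.} The vertex links of $T$ form a triangulation
$\partial T$ of $\partial M$. Joining the midpoints of the sides of each
triangle gives a graph $G$ with one arc for each corner. We orient each
arc positively about the vertex of its corner. A corner belongs to an
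abstract edge of $T$, so a labelling is a $1$-cochain on $G$. The
weights $k_f\in H^1(\partial M;\C)$ and $k_c\in H^1(\partial M;\Z)$ are
obtained by evaluating $\ell$ and $c$ on essential simple normal curves,
viewed as edge paths of $G$. We will not need the bulk weights.

The complement of $G$ consists of one disk for each triangle and one for
each vertex of $\partial T$, all with coherently oriented boundary. So a
closed balanced labelling $x$ is a cocycle, and has a class
$[x]\in H^1(\partial M;A)$. For any two charges $c$, $c'$ we have
$$[\ell]=k_f,\qquad [c'-c]=k_{c'}-k_c .$$

\medskip

{\bf On transits.} There are two positive moves $T\to T'$. The
$2\to3$ move retriangulates a bipyramid by three tetrahedra around a new
edge $e_0$. The {\it lune} move opens two faces $pqr$ and $pqs$ and
inserts two oppositely oriented tetrahedra with vertices $p,q,r,s$,
glued along $prs$ and $qrs$. It creates the edge $e_0=rs$ and splits
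$e=pq$ into two edges $e'$, $e''$.

Call {\it lateral} the nine edges of the bipyramid in the first case,
and $pr$, $ps$, $qr$, $qs$ in the second, taken before any
identification in $T$. The {\it partial total} of a lateral edge is the
sum of its labels in the tetrahedra involved in the move; before a lune
move it is $0$. A labelling $x$ of $T$ {\it transits} to a labelling
$x'$ of $T'$ if they have the same partial totals and agree on the other
tetrahedra. In a {\it pre-branching transit} the faces that persist keep
their co-orientations, including both copies of $pqr$ and $pqs$. In a
{\it QH transit}, in addition, $\sigma$, $\ell$ and $c$ transit.

A $2\to3$ transit is {\it non ambiguous} if the two initial tetrahedra
have distinct diagonal edges in their common face. Equivalently, exactly
one edge of this face is diagonal in neither. A positive lune transit is
non ambiguous if the co-orientations of $pqr$ and $pqs$ define a
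co-orientation of their union. The inverses of these transits are also
called non ambiguous. A {\it non ambiguous structure} is a class of
pre-branched triangulations up to isotopy and non ambiguous transits.

\medskip

The tensors that define $\Hh_N^{red}$ are recalled in Section \ref{RED}.
The next statement expresses the symmetry and five term relations of the
matrix dilogarithms. These are local identities, valid for any $M$.

\begin{teo}\label{local}
{\rm (\cite[Section 5]{GT}, \cite[Section 7]{AGT})} If $\Tt$ and $\Tt'$
differ by a change of weak branching or by a QH transit, then
$\Hh_N(\Tt)\equiv_{4N}\Hh_N(\Tt')$.
\end{teo}

\section{Balanced labellings}\label{BAL}

In this section $T$ may also be the boundary of a $4$-simplex, in which
case $\partial T$ consists of the five vertex links. For balanced
labellings $x$ and $y$, one of which is integer valued, put
$$\langle x,y\rangle=\sum_\Delta *_b\,(x_0y_1-x_1y_0).$$
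This skew form does not depend on the branchings. Indeed, an even
reordering of the vertices permutes the three labels cyclically, an odd
one transposes two of them, and $x_0y_1-x_1y_0=x_1y_2-x_2y_1$ for
balanced labellings.

Let $u$ be a function on the edges of $T$. In a positively ordered
tetrahedron let $\bar u_j$ be the sum of $u$ over the $j$-th pair of
opposite edges, and put $(du)_j=\bar u_{j+1}-\bar u_{j+2}$, with indices
mod$(3)$. In other words, for any positive ordering $(p,q,r,s)$,
\begin{equation}\label{d}
du(pq)=\bigl(u(ps)-u(qs)\bigr)-\bigl(u(pr)-u(qr)\bigr).
\end{equation}
The labelling $du$ is balanced. It is also closed, because \eqref{d}
telescopes around $pq$. If $y$ is balanced, then
$(\bar u_1-\bar u_2)y_1-(\bar u_2-\bar u_0)y_0
=\bar u_0y_0+\bar u_1y_1+\bar u_2y_2$. Summing over the tetrahedra gives
\begin{equation}\label{adjoint}
\langle du,y\rangle=\sum_e u(e)\,\Sigma y(e).
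\end{equation}

\begin{lem}\label{potential}
Let $x$ be a closed balanced labelling with values in $A$, such that
$[x]=0$. Then $2x=dU$ for some $A$-valued function $U$ on the edges of
$T$. Hence $2\langle x,y\rangle=0$ for every closed balanced $y$. If $T$
is the boundary of a $4$-simplex and $A=\Z$, then
$\langle x,y\rangle=0$.
\end{lem}

\Dim The vertices of $G$ correspond to the corners of the faces of $T$.
Write $p|qr$ for the corner of the face $pqr$ at $p$. Since $x$ is a
coboundary on $G$, there is a function $\phi$ on these corners such that
$$x(pq)=\phi(p|qs)-\phi(p|qr)$$
for every positive ordering $(p,q,r,s)$ of a tetrahedron. The ordering
$(q,p,s,r)$ is positive too, so $x(pq)=\phi(q|pr)-\phi(q|ps)$. Therefore
$$U(pq):=\phi(p|qr)+\phi(q|pr)$$
is unchanged when the face $pqr$ is replaced by the next face $pqs$
around $pq$. So $U$ is a function on the edges of $T$. It satisfies
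\begin{equation}\label{hlength}
2\phi(p|qr)=U(pq)+U(pr)-U(qr),
\end{equation}
and comparison with \eqref{d} gives $2x=dU$. Then
$2\langle x,y\rangle=0$ by \eqref{adjoint}.

On the boundary of a $4$-simplex, fix a vertex $r$. For each $p\neq r$,
add a constant to $\phi$ on the link of $p$ so that $U(pr)=0$. Then $U$
is even by \eqref{hlength}. So $x=d(U/2)$, and \eqref{adjoint} applies
again.\cvd

\begin{prop}\label{form-transit}
If balanced labellings $x$, $y$ transit to balanced labellings $x'$,
$y'$, and $x$, $x'$ are integer valued, then
$\langle x,y\rangle=\langle x',y'\rangle$.
\end{prop}

\Dim In a lune move the two new tetrahedra have opposite orientations
and opposite labels, so their contributions cancel.

For a $2\to3$ move, glue the two triangulations of the bipyramid along
their boundary, reversing the orientation of the second. We get the
boundary of a $4$-simplex. Let $X$ be equal to $x$ on the two old
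tetrahedra and to $-x'$ on the three new ones, and define $Y$ similarly.
Their totals vanish at the lateral edges by hypothesis. They vanish at
$e_0$ too, since the totals of a balanced labelling add up to $0$. The
vertex links are spheres, so $[X]=0$. By Lemma \ref{potential},
$\langle x,y\rangle-\langle x',y'\rangle=\langle X,Y\rangle=0$.\cvd

\section{The symmetry defect}\label{SYM}

\subsection{Pre-branching dependence}
Define a labelling with values in $\C/2\pi i\Z$ by
$$\eta=\frac{N+1}{N}\,\ell-\sigma+\pi i\gamma .$$
It is balanced because $\sigma_0+\sigma_1+\sigma_2=\pi i$, and closed
because the totals of $\gamma$ are even. The integer labelling
$c-\gamma$ is balanced as well.

\begin{lem}\label{formula}
We have $\alpha_N(\Tt)=\exp(m\langle c-\gamma,\eta\rangle)$. In
particular $\alpha_N(\Tt)$ depends on $\tilde b$ only through $\omega$.
\end{lem}

\Dim Substitute \eqref{qshape} in $\bw_0^{-c_1}\bw_1^{c_0}$. The terms
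in $c_0c_1$ cancel. As $\gamma_0=\gamma_1=0$, the result is
$\exp(*_b(c_0\eta_1-c_1\eta_0))$, and the exponent is the contribution
of the tetrahedron to $\langle c-\gamma,\eta\rangle$.\cvd

\subsection{Transit invariance}

\begin{lem}\label{gamma}
In a positive non ambiguous transit, $\gamma$ transits to $\gamma'$ and
$\Sigma\gamma'(e_0)=2$.
\end{lem}

\Dim In a lune transit the faces $pqr$, $pqs$ of each new tetrahedron
are both ingoing or both outgoing. So its diagonal edges are $pq$ and
$rs$, as required.

In a $2\to3$ transit, the parity of the partial total of a lateral edge
is determined by the co-orientations of the two adjacent faces of the
bipyramid, so it is preserved. Before the move, by non ambiguity, four
partial totals equal $1$ and the others vanish; two of these four are on
the equator. Hence no partial total decreases. After the move each
equatorial edge lies in one tetrahedron, where it is opposite to $e_0$,
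so $\Sigma\gamma'(e_0)\geq2$. The three new tetrahedra have $6=4+2$
diagonal edges in all, so all these inequalities are equalities.\cvd

\medskip

{\it Proof of Theorem \ref{main} (2).} By Lemma \ref{gamma}, both
$c-\gamma$ and $\eta$ transit in a non ambiguous QH transit. Apply
Proposition \ref{form-transit} and Lemma \ref{formula}.\cvd

\subsection{Flattening and charge invariance}
The remaining properties of $\alpha_N$ follow from bilinearity.

\medskip

{\it Proof of Theorem \ref{main} (1).} The first claim is in Lemma
\ref{formula}. Replacing $c$ by $c'$ multiplies $\alpha_N$ by
$\exp(m\langle c'-c,\eta\rangle)$. If $k_{c'}=k_c$, the square of this
factor is $1$ by Lemma \ref{potential}. Changing the flattening adds to
$\eta$ integer multiples of $\pi i(N+1)/N=2\pi i(m+1)/N$, so it
multiplies $\alpha_N$ by a power of $\zeta$.

Every power occurs when $\omega$ is not taut. Indeed, the totals of
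$\gamma$ are even and have the same average $2$ as those of $c$, so
$\Sigma\gamma(e)=0$ for some edge $e$. Let $1_e$ be its indicator
function. By \eqref{adjoint}, adding $2\pi i\,d1_e$ to $\ell$ multiplies
$\alpha_N$ by $\zeta^{-2m}=\zeta$.\cvd

\medskip

{\it Proof of Theorem \ref{normalized}.} Since $2\eta=2\ell/N$ in
$\C/2\pi i\Z$, the square of the ratio is
$\exp\bigl(\frac{2m}{N}\langle c-c^0,\ell\rangle\bigr)$. Both $c-c^0$
and $\ell$ are closed and balanced. By Lemma \ref{potential}, applied to
each argument in turn, the complex number $\langle c-c^0,\ell\rangle$
depends only on their classes.\cvd

\section{The reduced state sums}\label{RED}

\subsection{The tensor network}
By Theorem \ref{local}, Lemma \ref{formula} and \eqref{facto}, all weak
branchings inducing $\omega$ give the same $\Hh_N^{red}$ up to $4N$-th
roots of $1$. So {\it we assume in this section that all tetrahedra are
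positively branched}.

Attach to each abstract face the space of functions
$\theta:\Z/N\Z\to\C$. The {\it basic matrix dilogarithm} of a
tetrahedron \cite[Section 2.1.2]{GT} has output indices $i$, $j$ on the
faces $v_0v_1v_3$, $v_1v_2v_3$, input indices $k$, $l$ on the faces
$v_0v_1v_2$, $v_0v_2v_3$, and entries
\begin{equation}\label{tensor}
t(i,j,k,l)=\zeta^{kj+(m+1)k^2}\,\psi(i-k)\,\delta(i+j-l).
\end{equation}
Here $\delta$ is the Kronecker symbol mod$(N)$, and
$$\psi(n)=\frac{g(\bw_0)}{g(1)}\prod_{a=1}^{n}
\frac{\bw_1^{-1}}{1-\bw_0\zeta^a},\qquad
g(X)=\prod_{a=1}^{N-1}(1-X\zeta^{-a})^{a/N}.$$
Each output face, with ordered vertices $p_0,p_1,p_2$, is glued to an
input face, with ordered vertices $p'_0,p'_1,p'_2$, by a rotation
$p_\nu\mapsto p'_{\nu+\tau}$, $\tau\in\Z/3\Z$. The gluing carries the
face tensor $Q^\tau$ \cite{AGT}, where
$$Q\theta(n)=N^{-1/2}\sum_{n'}\zeta^{-nn'-(m+1)n^2}\theta(n').$$
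Up to a normalizing constant that depends only on $(T,\tilde b)$,
$\Hh_N^{red}(\Tt)$ is the total contraction of these tensors.

\subsection{Gauge invariance}

\begin{prop}\label{gauge}
Let $u$ be a $\Z/N\Z$-valued function on the edges of $T$. Replacing
$\bw$ by $\zeta^{du}\bw$ multiplies the total contraction by an $N$-th
root of $1$.
\end{prop}

\Dim We work up to constant factors that are $N$-th roots of $1$. We
have $g(\zeta X)^N/g(X)^N=(1-X^N)/(1-\zeta X)^N$ and
$\bw_1^{-N}=1-\bw_0^N$, so that
$g(\zeta\bw_0)\equiv_N g(\bw_0)\bw_1^{-1}/(1-\zeta\bw_0)$. Hence
\begin{equation}\label{shift}
(\bw_0,\bw_1)\mapsto(\zeta^{a_0}\bw_0,\zeta^{a_1}\bw_1)
\quad\text{replaces}\quad\psi(n)\quad\text{by}\quad
\zeta^{-a_1n}\psi(n+a_0).
\end{equation}

To the edge $p_\nu p_{\nu+1}$ of a face associate the operator $P_\nu$,
where
$$P_0\theta(n)=\zeta^n\theta(n),\qquad
P_1\theta(n)=\zeta^{-n}\theta(n-1),\qquad
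P_2\theta(n)=\theta(n+1).$$
These operators commute up to powers of $\zeta$, and $P_0P_1P_2=1$. The
formula for $Q$ gives $QP_0=\zeta^{m+1}P_1Q$ and $QP_2=P_0Q$. Therefore
\begin{equation}\label{rotate}
QP_\nu\equiv_N P_{\nu+1}Q\qquad(\nu\in\Z/3\Z).
\end{equation}

Let $E$ be an edge of a tetrahedron. On each of the two faces containing
$E$, compose $t$ with the operator of $E$ if the face is an output, and
with its inverse if the face is an input. The result is shown in the
second column below. By \eqref{tensor} and $2(m+1)\equiv1$ mod$(N)$, it
is the tensor $t$ with $\psi(n)$ replaced by the third column.
$$\begin{array}{c|l|l|c}
E&\text{new tensor}&\text{new }\psi(n)&((d1_E)_0,(d1_E)_1)\\ \hline
v_0v_1&\zeta^{i-k}\,t(i,j,k,l)&\zeta^n\psi(n)&(0,-1)\\
v_2v_3&\zeta^{l-j}\,t(i,j-1,k,l-1)&\zeta^n\psi(n)&(0,-1)\\
v_1v_2&\zeta^{j+k}\,t(i,j,k-1,l)&\psi(n+1)&(1,0)\\
v_0v_3&t(i+1,j,k,l+1)&\psi(n+1)&(1,0)\\
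v_0v_2&\zeta^{-l}\,t(i,j,k+1,l)&\zeta^{-n}\psi(n-1)&(-1,1)\\
v_1v_3&\zeta^{-i}\,t(i-1,j+1,k,l)&\zeta^{-n}\psi(n-1)&(-1,1)
\end{array}$$
By \eqref{shift}, in each case we have obtained the tensor of
$\zeta^{d1_E}\bw$.

Perform this operation $u(E)$ times for every abstract edge $E$. This
replaces $\bw$ by $\zeta^{du}\bw$. At a face of $T$, let $u_\nu$ be the
value of $u$ on the edge $p_\nu p_{\nu+1}$ of the output side. The
inserted operators turn the face tensor $Q^\tau$ into
$$\Bigl(\prod_\nu P_{\nu+\tau}^{u_\nu}\Bigr)^{-1}Q^\tau
\prod_\nu P_\nu^{u_\nu},$$
which is $Q^\tau$ again by \eqref{rotate}.\cvd

\subsection{Proof of Theorem \ref{main} (3)}
The claim on weak branchings was proved above. The transit invariance
follows from Theorem \ref{local}, part (2) and \eqref{facto}.

Let $(f,c)$ and $(f',c')$ be two decorations of $(T,\tilde b,w)$ with
the same fused weight. The integer labelling
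$$a=\frac{\ell'-\ell}{\pi i}-(c'-c)$$
is closed and balanced, and the hypothesis says that $[a]=0$ mod$(N)$.
Since $2$ is invertible mod$(N)$, Lemma \ref{potential} with $A=\Z/N\Z$
gives a function $u$ such that $(m+1)a=du$ mod$(N)$. By \eqref{qshape},
$\bw'=\zeta^{(m+1)a}\bw=\zeta^{du}\bw$. Proposition \ref{gauge}
concludes the proof.\cvd

\section{Proof of Corollary \ref{invariants}}\label{INV}

The triangulations in a chain of non ambiguous transits from $T$ to $T'$
need not carry shapes. We show that the formula of Lemma \ref{formula}
makes sense on them nevertheless. In this section only, we use two
standard facts (\cite{N}, \cite{GT}, \cite[Section 4]{AGT}). First, on
any ideal triangulation every weight $(h_c,k_c)$ is realized by a charge
and, given shapes, every compatible weight $(h_f,k_f)$ is realized by a
flattening. Second, along a positive move every charge transits to a
charge with the same weights.

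Since $2N\eta=2\sigma$, we have
\begin{equation}\label{power}
\alpha_N(\Tt)^{4N}=\exp\bigl(2m\langle c-\gamma,2\sigma\rangle\bigr).
\end{equation}
The augmented holonomy is, up to conjugacy, a representation $\rho$
together with an equivariant map $\xi$ from the set of boundary
components of the universal cover $\tilde M$ to $\C\mathbb{P}^1$. The
shapes are the cross-ratios of $\xi$. Choose a nonzero vector
$V_p\in\C^2$ over each $\xi(p)$. For $\beta\in\pi_1(M)$, lift
$\rho(\beta)$ to $SL(2,\C)$, write
$V_{\beta p}=\mu\,\rho(\beta)V_p$ with $\mu\in\C^*$, and put
$\chi_\beta(p)=\log\mu^2\in\C/2\pi i\Z$.

Take any triangulation of the chain. Call an edge {\it degenerate} if
$\xi$ has the same value at the two ends of its lifts. On a lift
$\tilde e$ of a non degenerate edge, with ends $p$ and $q$, put
$\lambda(\tilde e)=\log\bigl(\det(V_p,V_q)^2\bigr)\in\C/2\pi i\Z$. Then
$$\lambda(\beta\tilde e)=\lambda(\tilde e)+\chi_\beta(p)+\chi_\beta(q).$$
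For a degenerate edge, choose $\lambda$ arbitrarily on one lift and
extend it by this rule. This is possible because $\pi_1(M)$ permutes the
lifts freely and $\chi$ is a cocycle. The terms in $\chi$ cancel in
\eqref{d}, so $d\lambda$ descends to a closed balanced labelling. On $T$
and $T'$ no edge is degenerate, and the cross-ratio formula reads
$d\lambda=2\sigma$.

Throughout the chain, {\it $\Sigma\gamma=2$ at every degenerate edge}.
Indeed, by Lemma \ref{gamma} the edges that persist in a transit keep
their totals, and $e_0$ has total $2$. In a lune move, $e'$ and $e''$
are degenerate exactly when $e$ is, and their totals are positive even
numbers with sum $\Sigma\gamma(e)+2$. So the property passes through a
transit in both directions.

On each triangulation of the chain put
$I=2\langle c-\gamma,d\lambda\rangle$, where $c$ is any charge of
boundary weight $k_c$. By Lemma \ref{potential}, $I$ does not depend on
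$c$. By \eqref{adjoint} it does not depend on the values chosen for
$\lambda$, because $\Sigma(c-\gamma)$ vanishes at the degenerate edges.
Given two consecutive triangulations, read the move in the positive
direction. Let $c$ transit, keep $\lambda$ on the old edges, and give
$e'$, $e''$ the values of $e$. Then $d\lambda$ transits, since \eqref{d}
telescopes. By Lemma \ref{gamma} and Proposition \ref{form-transit}, $I$
is constant along the chain. Now \eqref{power} gives
$\alpha_N(\Tt)\equiv_{4N}\alpha_N(\Tt')$.

Finally, when the state sums $\Hh_N(\Tt)$ compute the QHI of a cusped
manifold, \eqref{facto} shows that $\Hh_N^{red}(\Tt)$ depends only on
$(M,\rho,h,k)$ and $\sG$, up to $4N$-th roots of $1$. All the weights
are realized on a single $(T,\tilde b,w)$, so by Theorem \ref{main} (3)
they enter only through $\kappa$.\cvd

\end{document}
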